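\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}

\begin{document}
\title[Mollified moments and critical zeros]{On mollified second moments and critical zeros of \\ $L$-functions of primitive cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the mean value theorem of K\"uhn, Robles and Zeindler for the $L$-function of a primitive cusp form times a mollifier with any number of pieces. A resolvent estimate replaces the approximate functional equation and the spectral theory of shifted convolution sums, and it permits mollifiers of length $T^{25/121-\varepsilon}$. As an application, a calculation by hand shows unconditionally that at least $7.30\%$ of the zeros lie on the critical line.
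\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cusp forms and their $L$-functions}
Fix a primitive holomorphic cusp form
\[
f(z)=\sum_{n\ge1}\lambda(n)n^{(k-1)/2}e^{2\pi inz},\qquad z=x+iy\in\HH,
\]
of even weight $k$, square-free level $N$ and trivial character. The $\lambda(n)$ are real, and $|\lambda(n)|\le\tau(n)$ by Deligne \cite{deligne}. For every $A\ge0$ we have
\begin{equation}\label{fricke}
y^{k/2}f(z)\ll_A y^{-A},\qquad f(-1/(Nz))=\pm N^{k/2}z^kf(z).
\end{equation}
The function $L(f,s)=\sum\lambda(n)n^{-s}$ is entire and satisfies
\[
L(f,s)=\chi_f(s)L(f,1-s),\qquad
\chi_f(s)=\pm\Big(\frac{\sqrt N}{2\pi}\Big)^{1-2s}\frac{\Gamma(\frac{k+1}2-s)}{\Gamma(\frac{k-1}2+s)},
\]
see \cite[Chapter 14]{ik}. For $e\in\Z$ let $\lambda_e(n)$ be the Dirichlet coefficients of $L(f,s)^e$. They are multiplicative, with $\lambda_e(p)=e\lambda(p)$ and $\lambda_e(n)\ll n^\varepsilon$. Throughout, $\sigma=\real(s)$, and $\varepsilon>0$ is small and need not be the same at each occurrence.

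\subsection{Rankin--Selberg convolution and the spectral gap}
Put $D(s)=\sum\lambda(n)^2n^{-s}=\prod_pD_p(s)$. The factors $D_p$ have no zeros or poles in $\sigma>0$. By Rankin--Selberg theory \cite{rankin,ik}, $D$ is holomorphic in $\sigma>\frac12$ apart from a simple pole at $s=1$, of residue $r_f>0$. It grows polynomially in $\sigma\ge\frac12+\varepsilon$, and $\sum_{n\le x}\lambda(n)^2=r_fx+O(x^{3/5})$. Moreover
\begin{equation}\label{Dbound}
D(s)\ne0\quad(\sigma\ge1),\qquad D(s)^{\pm1}\ll|s|^\varepsilon\quad(\sigma\ge1,\ |s-1|\ge1).
\end{equation}
The classical proof for $\zeta(s)$ \cite[Chapter III]{titchmarsh} applies here. Indeed, partial summation bounds $D$ and $D'$ by powers of $\log|s|$ for large $|s|$, and $\log D(s)=\sum\lambda(p)^2p^{-s}+O(1)$ gives $D(\sigma)^3|D(\sigma+it)|^4|D(\sigma+2it)|\gg1$.

Let $\Delta=y^2(\partial_x^2+\partial_y^2)$ and $d\mu=y^{-2}dx\,dy$. Fix $\theta\in[0,\frac14]$ such that, for every $q$, the spectrum of $-\Delta$ on the functions of mean zero in $L^2(\Gamma_0(q)\backslash\HH)$ lies in $[\frac14-\theta^2,\infty)$. One may take $\theta=\frac14$ by Selberg \cite{selberg} and $\theta=\frac7{64}$ by Kim and Sarnak \cite{kimsarnak}. The Ramanujan--Selberg conjecture gives $\theta=0$.

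\subsection{Mollifiers}
Let $T$ be large, $L=\log T$ and $\sigma_0=\frac12-R/L$, with $R>0$ bounded. For a polynomial $Q$ set
\[
V(s)=Q\Big(-\frac1{2L}\frac d{ds}\Big)L(f,s).
\]
Fix $\nu_1\ge\dots\ge\nu_{\mathcal L}>0$ and real polynomials $P_1,\dots,P_{\mathcal L}$, where $P_\ell$ is divisible by $x^{\ell(\ell-1)+1}$ and $P_1(1)=1$. Write $P_\ell[n]=P_\ell(1-\frac{\log n}{\nu_\ell L})$ for $n\le T^{\nu_\ell}$, and $P_\ell[n]=0$ otherwise. The mollifier of K\"uhn, Robles and Zeindler \cite{krz} is $\psi=\psi_1+\dots+\psi_{\mathcal L}$, where
\begin{equation}\label{mollifier}
\psi_\ell(\sigma_0+it)=\chi_f(\tfrac12+it)^{\ell-1}\sum_{m,n\ge1}\frac{\lambda_{-\ell}(m)\lambda_{\ell-1}(n)}{m^{1/2+it}n^{1/2-it}}P_\ell[mn].
\end{equation}
Its first piece goes back to Levinson \cite{levinson} and Conrey \cite{conrey}, and its second to Bui, Conrey and Young \cite{bcy}.

\subsection{Proportions of critical zeros}
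Let $N_f(T)$ count the non-trivial zeros of $L(f,s)$ with ordinate in $(0,T]$, let $N_{f,0}(T)$ count those with real part $\frac12$, and put $\kappa_f=\liminf N_{f,0}(T)/N_f(T)$. We quote Levinson's inequality from \cite[Proposition 5]{bernard}, see also \cite[\S2]{at}. Suppose that $\mathcal L=1$ and that $Q$ is real, with $Q(0)=1$ and $Q(x)+Q(1-x)=1$. Then
\begin{equation}\label{levinson}
\lim_{T\to\infty}\frac1T\int_1^T|V\psi(\sigma_0+it)|^2dt=c\quad\text{implies}\quad\kappa_f\ge1-\frac{\log c}{2R}.
\end{equation}

For $N=1$, Hafner \cite{hafner} proved that $\kappa_f>0$, and Farmer \cite{farmer} evaluated the mean value for $\nu_1<\frac16$. Bernard \cite{bernard} reached $\nu_1<\frac{1-2\theta}{4+2\theta}$. In \cite{krz} his theorem was extended to every $\mathcal L$, with the consequence that $\kappa_f\ge2.97607\%$ unconditionally and $\kappa_f\ge6.93872\%$ if $\theta=0$.

For $\mathcal L=1$, Andersen and Thorner \cite{at} later obtained $\nu_1<\frac14-\frac\theta2$. This gave $6.96\%$ unconditionally and $8.96\%$ if $\theta=0$, for Maass forms as well. These are the best bounds that we know of, see the account in \cite[\S1.1]{cklt}. Conrey, Farmer, Kwan, Lin and Turnage-Butterbaugh \cite{cfklt} showed that Bernard's range already yields $6.32\%$ when $Q$ is close to a step function.

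\subsection{Numerical bounds}
The next result contains both bounds of \cite[Theorem 1.1]{krz}, and removes the hypothesis from the second.

\begin{theorem}\label{thmkappa}
We have $\kappa_f\ge0.707\cdot\frac{1-2\theta}{8-4\theta}$. In particular, $\kappa_f>7.30\%$ unconditionally.
\end{theorem}

\subsection{Method of proof}
The proofs in \cite{bernard,krz,at} pass from an approximate functional equation to shifted convolution sums. They treat these by the circle method and Voronoi summation \cite{bernard,krz} or by the Blomer--Harcos decomposition \cite{at}, and then by the Kuznetsov formula and the spectral large sieve. The percentages come from computer searches. None of these steps occurs below. Apart from classical analysis, we use only the facts recalled above.

By Parseval's formula, a twisted second moment is the integral of a bounded $\Gamma_0(q)$-invariant function along a ray. The constant Fourier coefficient of this function gives the main terms. The remainder is essentially its inner product with one Poincar\'e series, which we bound by the Cauchy--Schwarz inequality and the spectral gap. The sums over the mollifier are then evaluated by dominated convergence on fixed contours.

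Several of these ideas are old. Integration along a ray is classical \cite[Chapter VII]{titchmarsh}. Good \cite{good} expressed the untwisted moment through a Poincar\'e series, see also Diaconu and Goldfeld \cite{dg}. The use of the resolvent is due to Selberg \cite{selberg} and to Goldfeld and Sarnak \cite{gs}. What we add is uniformity in the twist, obtained by folding the ray at $|z|=q^{-1/2}$ and truncating the series at height $1/q$. The truncation lessens the effect of exceptional eigenvalues, much as the inequalities of Deshouillers and Iwaniec \cite{di} do. The shifts and Euler products are arranged as in \cite{young,bcy,krz}, the limiting argument is familiar from sieve theory \cite{polymath}, and our choice of $Q$ is modelled on \cite{cfklt}.

\section{Results}

\subsection{The main terms}
Write $\partial=d/dx$ and $(\partial+a)^{-1}g(x)=\int_0^xe^{-a(x-y)}g(y)\,dy$. Put
\[
p_\ell(x)=(2/\nu_\ell)^{\ell(\ell-1)}P_\ell^{(\ell(\ell-1))}(x/\nu_\ell),
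\]
so that $p_\ell(0)=0$. Define the entire functions
\begin{align*}
K_\ell(a,b)&=\int_0^{\nu_\ell}\frac{r^{2\ell(\ell-1)}}{(2\ell(\ell-1))!}\,
\big[(\partial+a)^\ell(\partial+b)^{1-\ell}p_\ell\big](\nu_\ell-r)\\
&\hspace{35mm}\times\big[(\partial+b)^\ell(\partial+a)^{1-\ell}p_\ell\big](\nu_\ell-r)\,dr,\\
c_{\ell,\ell}(a,b)&=\frac{K_\ell(a,b)-e^{-2(a+b)}K_\ell(-b,-a)}{a+b},\\
c_{\ell,\ell+1}(a,b)&=e^{-2b}\int_0^{\nu_{\ell+1}}\frac{r^{2\ell^2-1}}{(2\ell^2-1)!}\,
\big[(\partial+a)^\ell(\partial-b)^\ell p_\ell\big](\nu_\ell-r)\\
&\hspace{35mm}\times\big[(\partial+a)^{-\ell}(\partial-b)^{-\ell}p_{\ell+1}\big](\nu_{\ell+1}-r)\,dr,
\end{align*}
and $c_{\ell,\ell+j}(a,b)=0$ for $j\ge2$. Finally set
\begin{equation}\label{Qop}
c_{\ell,\ell'}=Q(-\tfrac12\partial_a)\,\overline Q(-\tfrac12\partial_b)\,c_{\ell,\ell'}(a,b)\big|_{a=b=-R}.
\end{equation}

\begin{theorem}\label{thmmean}
If $\nu_1<\frac{1-2\theta}{4-2\theta}$, then uniformly for $R\ll1$,
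\[
\frac1T\int_1^T|V\psi(\sigma_0+it)|^2dt=c+o(1),\qquad
c=\sum_{\ell=1}^{\mathcal L}c_{\ell,\ell}+2\real\sum_{\ell=1}^{\mathcal L-1}c_{\ell,\ell+1}.
\]
In particular, this holds unconditionally for $\nu_1<\frac{25}{121}$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{krz}, where $\nu_1=\frac{1-2\theta}{4+2\theta}-\varepsilon$ and $\nu_\ell=\frac{1-2\theta}{4+6\theta}-\varepsilon$ for $\ell\ge2$. The exponent $\theta$ in the shifted convolution estimate used there concerns Maass forms \cite{bernard}, and Deligne's bound does not remove it. Like \cite{at}, we therefore regard the case $\theta=0$ of that theorem as conditional.
\end{remark}

\begin{remark}
To write the constants in the notation of \cite{krz}, insert
\begin{align*}
(\partial+a)^ng(x)&=\partial_X^n\big[e^{aX}g(x+X)\big]_{X=0},\\
(\partial+a)^{-n}g(x)&=\frac{x^n}{(n-1)!}\int_0^1u^{n-1}e^{-aux}g((1-u)x)\,du,\\
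(\partial+a)^{-n}(\partial-b)^{-n}g(x)&=\frac{x^{2n}}{(n-1)!^2}\iint_{\substack{u,v\ge0\\u+v\le1}}(uv)^{n-1}e^{(bv-au)x}g((1-u-v)x)\,du\,dv,
\end{align*}
rescale by the $\nu_\ell$, and use $(1-e^{-Y(a+b)})/(a+b)=Y\int_0^1e^{-tY(a+b)}dt$. One obtains the expressions in \cite[Lemmas 2.1 and 2.2]{krz} at $\alpha=a/L$, $\beta=b/L$. Our statement corrects two slips. The factor $(\ell-1)!^{-2}$ of $c_{\ell,\ell+1}$ appears in the course of the proof in \cite{krz} but is then dropped. Also, some exponentials printed there after the operation \eqref{Qop} have $R$ in place of $2R$.
\end{remark}

\subsection{Smoothing and the shift parameters}
Let $\Psi$ be the standard normal distribution function. For fixed $A>0$ and $B\ge1$ we use the weight
\[
w(x)=w_{A,B}(x)=\Psi(B\log(A/x)),\qquad
\widetilde w(s)=\int_0^\infty w(x)x^{s-1}dx=\frac{A^se^{s^2/(2B^2)}}s.
\]
Set
\[
I_{\ell,\ell'}(a,b)=\int_1^\infty w(t/T)L(f,\tfrac12+\tfrac aL+it)L(f,\tfrac12+\tfrac bL-it)\,\overline{\psi_\ell}\psi_{\ell'}(\sigma_0+it)\,dt.
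\]

\begin{lemma}\label{lemshift}
Let $\nu_1<\frac{1-2\theta}{4-2\theta}$ and $j\ge0$, and fix $R_0>0$. Uniformly for $|a|=R_0$ and $|b|=2R_0$,
\[
I_{\ell,\ell+j}(a,b)=T\widetilde w(1)\big(c_{\ell,\ell+j}(a,b)+o(1)\big).
\]
\end{lemma}

The lemma is proved in \S4. To deduce Theorem \ref{thmmean}, take $R_0\ge R+1$, apply the operator in \eqref{Qop} by Cauchy's formula, and expand $|\psi|^2$. This gives
\[
\frac1T\int_1^\infty w(t/T)|V\psi(\sigma_0+it)|^2dt=c\,\widetilde w(1)+o(1).
\]
Since $\Psi(-x-y)\le e^{-y^2/2}\Psi(-x)$ for $x,y\ge0$, we have for all large $B$
\[
w_{1-\varepsilon,B}-\varepsilon w_{1,1}\le\mathbf 1_{(0,1]}\le(1+\varepsilon)w_{1+\varepsilon,B}.
\]
The theorem follows on letting $T\to\infty$, then $B\to\infty$, and then $\varepsilon\to0$.

\section{Preliminary tools}

\subsection{A resolvent estimate}
The spectral gap enters only through the following lemma.

\begin{lemma}\label{lemres}
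Let $F$ be continuous and $\Gamma_0(q)$-invariant, with $F(z)\ll\min(1,1/y)$. Let $\varphi\in C^2(\R/\Z)$ have mean zero. Then
\[
\Phi(s,\varphi)=\int_0^\infty\!\!\int_0^1F(z)\varphi(x)y^s\,d\mu\qquad(1<\sigma<2)
\]
continues holomorphically to $\frac12+\theta<\sigma<2$. It is $O_q(|s|\,\|\varphi\|_{C^2})$ for $\frac12+\theta+\varepsilon\le\sigma\le\frac32$. If also $\sigma\le\frac78$, then uniformly in $q$,
\[
\Phi(s,\varphi)\ll|s|\,q^{1-\sigma+\varepsilon}\big(\|\varphi\|_2+q^{-5/4}\|\varphi''\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\rho$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The part of the integral weighted by $1-\rho(qy)$ is holomorphic for $\sigma<2$. It is $O_q(\|\varphi\|_2)$ for $\frac12\le\sigma\le\frac32$, and $O(q^{1-\sigma}\|\varphi\|_2)$ for $\sigma\le\frac78$.

Let $\Gamma=\Gamma_0(q)$, and write $\mathcal Pg=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}g\circ\gamma$ for $g$ of period $1$. By unfolding, the remaining part equals $\int_{\Gamma\backslash\HH}F\,\mathcal Pg_0\,d\mu$, where $g_0=\varphi(x)y^s\rho(qy)$. For fixed $A>1$ we have, uniformly in $z$ and $q$,
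\begin{equation}\label{eis}
\mathcal P(y^A\mathbf 1_{y\le2})\ll1.
\end{equation}
To see this, enlarge $\Gamma$ to $\operatorname{SL}_2(\Z)$ and take $z$ in the standard fundamental domain, where the non-identity cosets contribute $O(y^{1-A})$. Hence $\mathcal Pg_0$ is bounded when $\sigma>1$. Differentiation gives $(\Delta+s(1-s))g_0=g_1+g_2$, with
\[
g_1=\varphi(x)y^s\big(2sqy\,\rho'(qy)+(qy)^2\rho''(qy)\big),\qquad g_2=\varphi''(x)y^{s+2}\rho(qy).
\]

We estimate $\mathcal Pg_1$ and $\mathcal Pg_2$ in $L^2(\Gamma\backslash\HH)$ for $\frac12\le\sigma\le2$. The function $g_1$ vanishes unless $1/q<y<2/q$, and $\imag(z)\imag(\gamma z)\le q^{-2}$ for $\gamma\in\Gamma$ outside $\Gamma_\infty$. So at most one term of $\mathcal Pg_1$ is non-zero at any point, and unfolding gives
\[
\|\mathcal Pg_1\|_2\ll|s|\,q^{1/2-\sigma}\|\varphi\|_2.
\]
By \eqref{eis} with $A=\frac32$ and by unfolding,
\[
\|\mathcal Pg_2\|_2^2\le\|\mathcal Pg_2\|_\infty\|\mathcal Pg_2\|_1\ll q^{-\sigma-1/2}\,q^{-\sigma-1}\,\|\varphi''\|_\infty^2.
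\]
Both series are holomorphic in $s$ with values in $L^2$. All three series have mean zero, because $\varphi$ and $\varphi''$ do. As $\Delta$ is essentially self-adjoint, we conclude for $\sigma>1$ that
\[
\mathcal Pg_0=(\Delta+s(1-s))^{-1}(\mathcal Pg_1+\mathcal Pg_2)
\]
in the space of functions of mean zero. On this space the spectrum of $-\Delta$ consists of numbers $\frac14-r^2$ with $|\real(r)|\le\theta$. For $\sigma>\frac12+\theta$ they satisfy
\[
|\tfrac14-r^2-s(1-s)|=|s-\tfrac12-r|\,|s-\tfrac12+r|\ge(\sigma-\tfrac12-\theta)^2.
\]
Thus the resolvent is holomorphic for $\sigma>\frac12+\theta$, with norm at most $(\sigma-\frac12-\theta)^{-2}$. The Cauchy--Schwarz inequality finishes the proof, since $\|F\|_2^2\ll\mu(\Gamma\backslash\HH)\ll q^{1+\varepsilon}$.
\end{proof}

\subsection{Twisted moments}
Let $\alpha,\beta\ll1/L$ and $\omega=\alpha+\beta$. Let $h_1,h_2$ be positive integers with $q=Nh_1h_2\le T$. Put
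\begin{gather*}
\mathcal M(t)=L(f,\tfrac12+\alpha+it)L(f,\tfrac12+\beta-it)(h_1/h_2)^{-it},\\
J_j=\int_1^\infty w(t/T)\chi_f(\tfrac12+it)^j\mathcal M(t)\,dt,\qquad
X(\gamma)=T\,\widetilde w(1-2\gamma)\Big(\frac{T\sqrt N}{2\pi}\Big)^{-2\gamma}.
\end{gather*}
The main terms of $J_0$ involve the continuations of the series
\[
E(s)=\sum_{h_1m=h_2n}\frac{\lambda(m)\lambda(n)}{\sqrt{mn}}(h_1m)^{1-s},\qquad
Z_{\alpha,\beta}=\sum_{h_1m=h_2n}\frac{\lambda(m)\lambda(n)}{m^{1/2+\alpha}n^{1/2+\beta}}=h_1^\alpha h_2^\beta E(1+\omega).
\]
Both $J_0$ and $Z_{\alpha,\beta}$ depend on $h_1,h_2$ only through their ratio. If $(h_1,h_2)=1$, then
\begin{equation}\label{ED}
\frac{E(s)}{D(s)}=(h_1h_2)^{1/2-s}\prod_{p^e\|h_1h_2}\frac1{D_p(s)}\sum_{n\ge0}\frac{\lambda(p^{e+n})\lambda(p^n)}{p^{ns}},
\end{equation}
which is holomorphic and $O(q^\varepsilon)$ for $\sigma\ge\frac12$.

\begin{lemma}\label{lemJ0}
If $\omega\ne0$, then
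\[
J_0=X(0)Z_{\alpha,\beta}+X(\omega)Z_{-\beta,-\alpha}+O\big(T^{1/2+\theta+\varepsilon}q^{(1-\theta)/2}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $(h_1,h_2)=1$.

\emph{Step 1: folding the ray.} The function
\[
F(z)=(4\pi y)^k(h_1h_2)^{k/2}\,\overline{f(h_1z)}f(h_2z)
\]
is $\Gamma_0(q)$-invariant. By \eqref{fricke} and $f(-\bar z)=\overline{f(z)}$, it satisfies $F(1/(q\bar z))=F(z)$. Also $F(z)\ll_Ay^{-A}$ for $A\ge0$, uniformly in $h_1,h_2$. Fix a smooth $\eta$ vanishing on $(0,\frac12]$ with $\eta(r)+\eta(1/r)=1$, and let $g(r)=(r^\omega+r^{-\omega})\eta(r)$. The substitution $r\mapsto1/(qr)$ shows that
\[
\mathcal R(\delta):=\int_0^\infty F(re^{i\delta})(\sqrt q\,r)^\omega\frac{dr}r=\int_0^\infty F(re^{i\delta})g(\sqrt q\,r)\frac{dr}r\qquad(0<\delta\le\pi/4).
\]
We compare this with
\[
\mathcal S(\xi)=\int_0^\infty F(x+i\xi x)g(\sqrt q\,x)\frac{dx}x\qquad(\xi>0).
\]
The functions $g(r)$ and $rg'(r)$ are $O(r^{|\omega|})$ and vanish for $r\le\frac12$. Since $\cos\delta=1+O(\delta^2)$, we get for $A\in\{\frac14,\frac12\}$
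\begin{equation}\label{RS}
\mathcal S(\xi)\ll(\sqrt q/\xi)^A,\qquad\mathcal R(\delta)-\mathcal S(\tan\delta)\ll\delta^2(\sqrt q/\delta)^A.
\end{equation}

\emph{Step 2: Parseval's formula.} Hecke's integral along the ray is
\[
\int_0^\infty f(hre^{i\delta})(hr)^{k/2}r^s\frac{dr}r
=h^{-s}\Big(\frac{e^{i(\pi/2-\delta)}}{2\pi}\Big)^{k/2+s}\Gamma(\tfrac k2+s)L(f,\tfrac12+s).
\]
Parseval's formula for the Mellin transform therefore gives $\mathcal R(\delta)=C\int_\R\mathcal K(t)\mathcal M(t)\,dt$, where $C=h_1^{-\alpha}h_2^{-\beta}(\sqrt q/2\pi)^\omega\asymp1$ and
\[
\mathcal K(t)=\frac{(2\sin\delta)^k}{2\pi}\Gamma(\tfrac k2+\alpha+it)\Gamma(\tfrac k2+\beta-it)e^{(\pi/2-\delta)(2t-i\alpha+i\beta)}.
\]
Let $\xi=\tan\delta$. Stirling's formula gives $\mathcal K(t)\ll\xi^2e^{-|t|}$ for $t\le1$, and for $t\ge1$
\begin{align*}
\mathcal K(t)&=(2\sin\delta)^kt^{k-1+\omega}e^{-2\delta t}\big(1+O(\delta+1/t)\big)\\
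&=(2\xi t)^ke^{-2\xi t}t^{\omega-1}+O(\xi^2|t^\omega|e^{-\xi t}).
\end{align*}
Here we used $k\ge2$, $\delta=\xi+O(\xi^3)$ and $\frac\pi4\xi\le\delta\le\xi$.

So far we have not needed $\omega\ne0$. In the special case $h_1=h_2=1$, $\beta=\bar\alpha$ we have $\mathcal K\mathcal M\ge0$. Taking $\delta=1/(2U)$ and $A=\frac14$ in \eqref{RS}, we find $\int_U^{2U}|t^\alpha L(f,\frac12+\alpha+it)|^2dt\ll U^{5/4}$ for $U\ge1$. Hence $\int_1^U|t^\omega\mathcal M(t)|\,dt\ll U^{5/4}$ in general, and the errors in $\mathcal K$ contribute $O(\xi^{3/4})$. Now \eqref{RS} with $A=\frac12$ yields
\[
\mathcal S(\xi)=C\int_1^\infty(2\xi t)^ke^{-2\xi t}t^{\omega-1}\mathcal M(t)\,dt+O\big(q^{1/4}\min(\xi,1/\xi)^{1/2}\big).
\]
This remains true for $\xi>1$, where both terms are absorbed by the error.

Multiply by $\xi^{s-2}$, integrate over $\xi>0$, and put $y=\xi x$ on the left. With $g_s(x)=x^{-s}g(\sqrt q\,x)$ and $\mathcal Z(s)=\int_1^\infty\mathcal M(t)t^{\omega-s}dt$, we obtain for $\frac54<\sigma\le\frac43$
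\begin{equation}\label{mellin}
\int_0^\infty\!\!\int_0^\infty F(z)g_s(x)y^s\,d\mu=C\,2^{1-s}\Gamma(k+s-1)\mathcal Z(s)+H(s),
\end{equation}
where $H$ is holomorphic and $O(q^{1/4})$ for $\frac12+\varepsilon\le\sigma\le\frac43$.

\emph{Step 3: the constant term.} For $0\le x\le1$ put
\[
\varphi_s(x)=\sum_{n\ge0}\Big(g_s(x+n)-\int_n^{n+1}g_s(u)\,du\Big).
\]
For $\sigma\ge\frac12$ and $m\le2$ we have $g_s^{(m)}(x)\ll|s|^mx^{-\sigma-m}(1+x)^{|\omega|}$, and $g_s(x)=0$ for $x\le1/(2\sqrt q)$. So $\varphi_s$ is holomorphic in $\sigma>\frac12$ with values in $C^2[0,1]$. It lies in $C^2(\R/\Z)$ and has mean zero, since this is clear for $\sigma>\frac54$. For $\frac12+\varepsilon\le\sigma\le\frac43$ the same bounds give
\begin{equation}\label{phi}
\|\varphi_s\|_2\ll|s|\,q^{\sigma/2-1/4},\qquad\|\varphi_s''\|_\infty\ll|s|^2q^{\sigma/2+1}.
\end{equation}
The Fourier expansion of $f$ shows that
\[
\int_0^1F(x+iy)\,dx=\sum_{h_1m=h_2n}\frac{\lambda(m)\lambda(n)}{\sqrt{mn}}(4\pi h_1my)^ke^{-4\pi h_1my}.
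\]
As $F$ has period $1$, the left side of \eqref{mellin} therefore equals
\[
q^{(s-1)/2}G(s)\,(4\pi)^{1-s}\Gamma(k+s-1)E(s)+\Phi(s,\varphi_s),
\]
where
\[
G(s)=\int_0^\infty g(r)r^{-s}dr=\sum_\pm\frac1{s-1\mp\omega}\int_{1/2}^2\eta'(r)r^{1\pm\omega-s}dr.
\]
The function $G$ has simple poles of residue $1$ at $s=1\pm\omega$. It vanishes at the pole $s=1$ of $E$, because the measure $\eta'(r)\,dr$ is invariant under $r\mapsto1/r$. Solving \eqref{mellin}, we get
\begin{equation}\label{Zcont}
\mathcal Z(s)=h_1^\alpha h_2^\beta\Big(\frac{\sqrt q}{2\pi}\Big)^{s-1-\omega}G(s)E(s)+\frac{\Phi(s,\varphi_s)-H(s)}{C\,2^{1-s}\Gamma(k+s-1)}.
\end{equation}

\emph{Step 4: Mellin inversion.} By Lemma \ref{lemres}, \eqref{ED} and \eqref{phi}, formula \eqref{Zcont} continues $\mathcal Z$ to $\sigma\ge\sigma_1=\frac12+\theta+\varepsilon$, with at most exponential growth and with poles only at $1\pm\omega$. On the line $\sigma=\sigma_1$ it gives
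\[
\mathcal Z(s)\ll e^{2|s|}\big(q^{3/4-\sigma_1/2+\varepsilon}+q^{1/4}\big)\ll e^{2|s|}q^{(1-\theta)/2+\varepsilon}.
\]
The Gaussian decay of $\widetilde w$ lets us move the contour in
\[
J_0=\frac1{2\pi i}\int_{(4/3)}\widetilde w(s-\omega)T^{s-\omega}\mathcal Z(s)\,ds
\]
to this line. The residues at $1+\omega$ and $1-\omega$ are $X(0)Z_{\alpha,\beta}$ and $X(\omega)Z_{-\beta,-\alpha}$, and the new integral gives the error term.
\end{proof}

\begin{lemma}\label{lemJ1}
We have $J_j\ll T^\varepsilon q^{3/2}$ for $j\ge2$, and
\[
J_1=X(\beta)\sum_{h_1mn=h_2}\frac{\lambda(m)\lambda(n)}{m^{1/2+\alpha}n^{1/2-\beta}}+O(T^\varepsilon q^{3/2}).
\]
\end{lemma}

\begin{proof}
For large $\sigma$ let $\mathcal Z_j(s)=\int_1^\infty\chi_f(\frac12+it)^j\mathcal M(t)t^{-s}dt$. With $z=\frac12+it$, the functional equation turns the integrand into
\[
\chi_f(z)^{j-1}\,\frac{\chi_f(z)}{\chi_f(z-\beta)}\,L(f,z+\alpha)L(f,z-\beta)(h_1/h_2)^{1/2-z}\,t^{-s}.
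\]
Deform the path so that $z$ runs horizontally from $\frac12+i$ to $1+\varepsilon+i$ and then upwards. At $z=1+\varepsilon+iy$ we have $t^{-s}=y^{-s}(1+O(e^{2|s|}/y))$, and by Stirling's formula
\[
\chi_f(z)\ll\frac1y,\qquad\frac{\chi_f(z)}{\chi_f(z-\beta)}=\Big(\frac{y\sqrt N}{2\pi}\Big)^{-2\beta}\big(1+O(1/y)\big).
\]
Call a function negligible if it is holomorphic and $O(e^{2|s|}q^{3/2+\varepsilon})$ for $\sigma\ge\varepsilon$. The horizontal segment and all terms carrying a factor $O(1/y)$ make negligible contributions. So $\mathcal Z_j$ is negligible for $j\ge2$, while of $\mathcal Z_1$ there remains
\[
\Big(\frac{\sqrt N}{2\pi}\Big)^{-2\beta}\sum_{m,n\ge1}\frac{\lambda(m)\lambda(n)}{m^{1/2+\alpha}n^{1/2-\beta}}\int_1^\infty\Big(\frac{h_1mn}{h_2}\Big)^{-1/2-\varepsilon-iy}y^{-s-2\beta}dy.
\]
If $h_1mn\ne h_2$, then $|\log(h_1mn/h_2)|\ge1/(2q)$, and one integration by parts shows that these terms have a negligible sum. If $h_1mn=h_2$, the integral is $1/(s+2\beta-1)$. The lemma follows on moving the contour in $J_j=\frac1{2\pi i}\int\widetilde w(s)T^s\mathcal Z_j(s)\,ds$ to $\sigma=\varepsilon$.
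\end{proof}

\subsection{An Euler product}

\begin{lemma}\label{lemeuler}
Let $(e_i)$ and $(e'_j)$ be finite lists of integers with $\sum e_i=0$. There is a function $\mathcal A(\mathbf x,\mathbf y)$, holomorphic and bounded for $\real(x_i),\real(y_j)>-\frac18$, such that $\mathcal A(\mathbf 0,\mathbf 0)=1$ and
\[
\sum_{\prod m_i=\prod n_j}\ \prod_i\frac{\lambda_{e_i}(m_i)}{m_i^{1/2+x_i}}\prod_j\frac{\lambda_{e'_j}(n_j)}{n_j^{1/2+y_j}}=\mathcal A(\mathbf x,\mathbf y)\prod_{i,j}D(1+x_i+y_j)^{e_ie'_j}
\]
whenever in addition all $\real(x_i+y_j)>0$. The series then converges absolutely.
\end{lemma}

\begin{proof}
Absolute convergence follows from $\lambda_e(n)\ll n^\varepsilon$. The Euler factors of the series and of the product of the $D$'s are both of the form
\[
1+\lambda(p)^2\sum_{i,j}e_ie'_jp^{-1-x_i-y_j}+O(p^{-3/2}).
\]
Their quotients are thus holomorphic and $1+O(p^{-3/2})$, and we let $\mathcal A$ be the product of these. Suppose that all the variables equal the same $x>0$. Then the series and the product of the $D$'s both equal $1$, because $\sum e_i=0$. Letting $x\to0$ gives $\mathcal A(\mathbf 0,\mathbf 0)=1$.
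\end{proof}

\section{Evaluation of the shifted mean value integrals}

We now prove Lemma \ref{lemshift}. Let $\ell'=\ell+j$, $\alpha=a/L$ and $\beta=b/L$. By \eqref{mollifier},
\begin{equation}\label{open}
I_{\ell,\ell'}(a,b)=\sum_{m_1,n_1,m_2,n_2}\frac{\lambda_{-\ell}(m_1)\lambda_{\ell-1}(n_1)\lambda_{-\ell'}(m_2)\lambda_{\ell'-1}(n_2)}{\sqrt{m_1n_1m_2n_2}}P_\ell[m_1n_1]P_{\ell'}[m_2n_2]\,J_j,
\end{equation}
with $h_1=n_1m_2$ and $h_2=m_1n_2$. The errors in Lemmas \ref{lemJ0} and \ref{lemJ1} contribute
\[
\ll T^{1/2+\theta+(2-\theta)\nu_1+\varepsilon}+T^{4\nu_1+\varepsilon}=o(T),
\]
since $\nu_1<\frac{1-2\theta}{4-2\theta}\le\frac14$. This settles the case $j\ge2$.

\subsection{Reduction to a contour integral}
Let $\widehat g(u)=\int_0^\infty g(x)e^{-ux}dx$ denote the Laplace transform, and note that $\widehat p_\ell(u)\ll|u|^{-2}$. All integrals in $u$ and $v$ are over the lines $\real(u)=\real(v)=2R_0+1$. Laplace inversion gives
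\[
P_\ell[n]=\frac1{2\pi i}\int\frac{e^{\nu_\ell u}\,\widehat p_\ell(u)}{(2u)^{\ell(\ell-1)}}\,n^{-u/L}du.
\]
Let $S_0(a,b)$ be the sum \eqref{open} with $J_0$ replaced by $Z_{\alpha,\beta}$. Let $S_1(a,b)$ be the sum \eqref{open} with $J_1$ replaced by the sum over $h_1mn=h_2$ in Lemma \ref{lemJ1}. After inserting the integrals for $P_\ell$ and $P_{\ell'}$, we apply Lemma \ref{lemeuler} with the following data.
\[
\begin{array}{c|c|c|c}
j&\text{equation}&(e_i,Lx_i)&(e'_i,Ly_i)\\\hline
0&n_1m_2m=m_1n_2n&(\ell-1,u),\,(-\ell,v),\,(1,a)&(-\ell,u),\,(\ell-1,v),\,(1,b)\\
1&n_1m_2mn=m_1n_2&(\ell-1,u),\,(-\ell-1,v),\,(1,a),\,(1,-b)&(-\ell,u),\,(\ell,v)
\end{array}
\]
The exponents of the $D$'s add up to zero, so we may replace each $D(1+z/L)$ by $d(z)=D(1+z/L)/(r_fL)$. The result is
\begin{equation}\label{Sj}
S_j(a,b)=\frac1{(2\pi i)^2}\iint\frac{e^{\nu_\ell u}\,\widehat p_\ell(u)}{(2u\,d(2u))^{\ell(\ell-1)}}\,\frac{e^{\nu_{\ell'}v}\,\widehat p_{\ell'}(v)}{(2v\,d(2v))^{\ell'(\ell'-1)}}\,\mathcal A\,B_j\,du\,dv,
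\end{equation}
where
\begin{align*}
B_0&=d(a+b)\,d(u+v)^{2\ell(\ell-1)+1}\,\frac{(d(u+b)\,d(v+a))^{\ell-1}}{(d(u+a)\,d(v+b))^\ell},\\
B_1&=d(u+v)^{2\ell^2}\Big(\frac{d(v+a)\,d(v-b)}{d(u+a)\,d(u-b)}\Big)^\ell.
\end{align*}
For $j=0$ this is proved first for $\real(a+b)>0$. It extends to $|a|,|b|\le2R_0$, because both sides become holomorphic there on division by $d(a+b)$.

As $T\to\infty$ we have $\mathcal A\to1$ and $zd(z)\to1$, locally uniformly. We claim that the limit may be taken under the integral. Put $\langle z\rangle=\min(|z|,L)$. By \eqref{Dbound}, $(\langle z\rangle d(z))^{\pm1}\ll|z|^\varepsilon$ for $\real(z)\ge1$. The integrand in \eqref{Sj} is therefore $O(|uv|^{\varepsilon-2}|B_j|)$, and for $|a+b|\ge R_0$
\begin{align*}
B_0&\ll|uv|^\varepsilon\frac{\langle u\rangle\langle v\rangle}{\langle u+v\rangle}\le|uv|^\varepsilon\Big(\frac{|uv|}{|u+v|}+|uv|^{1/2}\Big),\\
B_1&\ll|uv|^\varepsilon\Big(\frac{\langle u\rangle}{\langle v\rangle\langle u+v\rangle}\Big)^{2\ell}\ll|uv|^\varepsilon.
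\end{align*}
So the integrand is dominated by $|uv|^{\varepsilon-1}|u+v|^{-1}+|uv|^{\varepsilon-3/2}$. This is integrable, the first term by the inequality $xyz\le(xy)^{3/2}+(yz)^{3/2}+(zx)^{3/2}$. Thus we may replace $\mathcal A$ by $1$ and $d(z)$ by $1/z$ in \eqref{Sj}, with an error $o(1)$ uniform in $a$ and $b$.

To evaluate the limits, let $g_1,g_2$ be exponential polynomials with exponents of modulus at most $2R_0$. For $n\ge1$ we have
\begin{equation}\label{laplace}
\frac1{(2\pi i)^2}\iint e^{\nu u+\nu'v}\,\frac{\widehat g_1(u)\widehat g_2(v)}{(u+v)^n}\,du\,dv=\int_0^{\min(\nu,\nu')}\frac{r^{n-1}}{(n-1)!}\,g_1(\nu-r)g_2(\nu'-r)\,dr.
\end{equation}
Indeed, the right side is continuous in $(\nu,\nu')$, and its double Laplace transform is the integrable function $\widehat g_1(u)\widehat g_2(v)(u+v)^{-n}$.

\subsection{The integral $I_{\ell,\ell}(a,b)$}
The function $(\partial+b)^{1-\ell}p_\ell$ vanishes to order at least $\ell$ at $0$. Hence $(\partial+a)^\ell(\partial+b)^{1-\ell}p_\ell$ has Laplace transform $(u+a)^\ell(u+b)^{1-\ell}\widehat p_\ell(u)$, and \eqref{laplace} gives $S_0(a,b)=K_\ell(a,b)/(a+b)+o(1)$. By Lemma \ref{lemJ0},
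\[
I_{\ell,\ell}(a,b)=X(0)S_0(a,b)+X(\alpha+\beta)S_0(-b,-a)+o(T).
\]
Since $X(z/L)\sim T\widetilde w(1)e^{-2z}$ for bounded $z$, the case $j=0$ follows.

\subsection{The integral $I_{\ell,\ell+1}(a,b)$}
Here $I_{\ell,\ell+1}(a,b)=X(\beta)S_1(a,b)+o(T)$. Take
\[
g_1=(\partial+a)^\ell(\partial-b)^\ell p_\ell,\qquad g_2=(\partial+a)^{-\ell}(\partial-b)^{-\ell}p_{\ell+1},\qquad n=2\ell^2.
\]
Then $(u+a)^\ell(u-b)^\ell\widehat p_\ell(u)=\widehat g_1(u)+\Pi(u)$ with a polynomial $\Pi$ of degree at most $2\ell-2$. The term $\Pi$ contributes nothing to the limit of $S_1$. For on closing the $u$-contour to the left, the pole at $u=-v$ leaves a $v$-integrand which is holomorphic to the right of the contour. This integrand is $e^{(\nu_{\ell+1}-\nu_\ell)v}O(|v|^{-4})$, because $\widehat g_2(v)\ll|v|^{-2\ell-2}$, and its integral vanishes since $\nu_{\ell+1}\le\nu_\ell$. Now \eqref{laplace} gives $S_1(a,b)=e^{2b}c_{\ell,\ell+1}(a,b)+o(1)$. This completes the proofs of Lemma \ref{lemshift} and Theorem \ref{thmmean}.

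\section{The numerical bound}

To prove Theorem \ref{thmkappa}, take $\mathcal L=1$, $P_1(x)=x$, any $\nu=\nu_1<\frac{1-2\theta}{4-2\theta}$, and $R=1/\nu>4$. Then $K_1(a,b)=R+\frac{a+b}2+\frac{ab}{3R}$, so that
\[
c_{1,1}(a,b)=1+\int_0^1\Big(2R-(a+b)+\frac{2ab}{3R}\Big)e^{-2(a+b)y}dy.
\]
Let $Q$ be as in \eqref{levinson} and put $W(y)=e^{2Ry}Q(y)$, so that $W(0)=1$ and $W(1)=0$. The operation \eqref{Qop} sends $e^{-2ay}$ to $W(y)$ and $-2ae^{-2ay}$ to $W'(y)$. Using $\int_0^1WW'=-\frac12$ and $W'-2RW=e^{2Ry}Q'$, we find
\begin{equation}\label{cQ}
c=1+\int_0^1\Big(2RW^2+WW'+\frac{W'^2}{6R}\Big)dy=\frac16+\int_0^1e^{4Ry}\Big(\frac{4R}3Q^2+\frac{Q'^2}{6R}\Big)dy.
\end{equation}
By Theorem \ref{thmmean} and \eqref{levinson}, $\kappa_f\ge1-(\log c)/(2R)$. This inequality extends to all real $Q\in C^1[0,1]$ with $Q(0)=1$ and $Q(y)+Q(1-y)=1$, since such a $Q$ is a $C^1$-limit of polynomials with the same properties.

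Let $S(x)=1/(1+e^{3x})$ and choose
\[
Q(y)=\coth(3R/2)\,\big(S(x)-S(R)\big),\qquad x=R(2y-1).
\]
This is admissible, because $S(x)+S(-x)=1$ and $S(-R)-S(R)=\tanh(3R/2)$. The substitution $u=1-S(x)$ gives two beta integrals,
\[
\int_\R e^{2x}S^2\,dx=\tfrac13B(\tfrac23,\tfrac43)=\frac{2\pi}{9\sqrt3},\qquad
\int_\R e^{2x}S'^2\,dx=3B(\tfrac83,\tfrac43)=\frac{10\pi}{27\sqrt3}.
\]
In \eqref{cQ} we bound $S(x)-S(R)$ by $S(x)$ and extend the integral to $\R$. This yields
\[
c\le\frac16+e^{2R}\coth^2(3R/2)\int_\R e^{2x}\big(\tfrac23S^2+\tfrac13S'^2\big)dx
\le e^{2R}\Big(\frac{e^{-8}}6+\frac{22\pi}{81\sqrt3}\coth^26\Big).
\]
Here $22\pi/(81\sqrt3)<0.4927$, $\coth^26<1.0001$ and $e^{-8}/6<0.0001$. Hence $c<0.493\,e^{2R}$, and
\[
\kappa_f\ge\frac\nu2\log\frac1{0.493}>\frac\nu2(\log2+0.014)>0.707\cdot\frac\nu2.
\]
Letting $\nu\to\frac{1-2\theta}{4-2\theta}$ proves Theorem \ref{thmkappa}. For $\theta=\frac7{64}$ the bound is $0.707\cdot\frac{25}{242}>0.0730$. \qed

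\end{document}
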